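\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\twist}{S^2\mathbin{\tilde\times}S^2}

\title{Crane-Yetter state sums for non-orientable four-manifolds\\ and the eta invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

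\begin{document}
\maketitle

\begin{abstract}
The Crane-Yetter state sum of the even part of $SU(2)_6$, extended to non-orientable manifolds by time reversal, is evaluated on all closed four-manifolds.
It is the sum over $\Pin^+$ structures of a faithful character of the eta invariant in $\Z_{16}$, as predicted by Tata, Kobayashi, Bulmash and Barkeshli.
In particular, this finite state sum distinguishes $\RP^4$ from the exotic copies of Cappell and Shaneson.

The formula is derived from a general theorem.
For a super-modular category and any compact symmetry group, the partition function of every extension of the Crane-Yetter TQFT to manifolds with background fields is the sum of a bordism character over twisted spin structures.

The dependence on the smooth structure is also determined for every unoriented Crane-Yetter theory.
It is a sign given by the Casson-Sullivan invariant.
\end{abstract}

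\section{Introduction}

A topological state sum assigns a number to a triangulated manifold by summing a product of local weights over a finite set of labellings.
One of the original hopes for the four-dimensional model of Crane and Yetter \cite{CKY} was that such a number might tell apart two smooth structures on the same topological manifold.
This paper determines how much of the smooth structure a Crane-Yetter model can see, and identifies the geometric invariant that it computes in the basic case where it sees something.

The same models occur in solid-state physics, where they describe the bulk whose boundary carries a given system of anyons.
If the anyons have a symmetry, the model can be coupled to background fields for it.
For time reversal, this means placing the model on non-orientable manifolds.
The resulting partition function is expected to encode the anomaly of the symmetry, which should be a bordism invariant.

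\subsection{The Crane-Yetter invariant and smooth structure}

B\"arenz and Barrett \cite{BB} expressed the Crane-Yetter invariant of an arbitrary ribbon fusion category in Kirby calculus, and showed that it is stronger than signature and Euler characteristic.
They left its exact strength open, and suggested that transparent fermions should make it sensitive to spin structures.
Reutter \cite{Reutter} later proved that no semisimple oriented TQFT separates homeomorphic oriented manifolds.

The situation changes when orientations are dropped.
Stolz \cite{Stolz} showed that the eta invariant of a Dirac operator on $\Pin^+$ manifolds detects the exotic projective spaces of Cappell and Shaneson \cite{CS}.
Reutter and Schommer-Pries \cite{RSP} obtained unoriented semisimple TQFTs that detect exotic structures by summing such bordism invariants over tangential structures.
These theories take the bordism invariant as an input.

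Tata, Kobayashi, Bulmash and Barkeshli \cite{TKBB} proposed that the eta invariant is produced by a Crane-Yetter state sum, namely the one for the even part of $SU(2)_6$ with its time reversal symmetry.
Their argument assumes bordism invariance.
The related construction of Debray, Ye and Yu \cite{DYY} for general symmetries also rests on conjectures, concerning bosonisation and invertibility.
Most recently, H\"ohn \cite{Hoehn} proved that the state sum $B$ of \cite{TKBB} without fermion lines is an invariant of closed four-manifolds.
He showed by a computer evaluation modulo $113$ that it separates one exotic pair, due to Kreck \cite{Kreck84}.

It will be shown here that there is an odd integer $k$ such that, for \emph{every} closed connected four-manifold,
\begin{equation}
B(M)=2^{\chi(M)/2-1}\sum_{s\in\Pin^+(M)}\exp\left(\frac{2\pi i\,k\,\eta(M,s)}{16}\right).
\label{eq:intro}
\end{equation}
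Here $\eta(M,s)\in\Z_{16}$ is the eta invariant, normalised to be $\pm1$ on $\RP^4$.

The reason is that the transparent fermion forces a linear relation between a manifold and the two results of surgery on a circle in it.
This relation is local, so it can be checked in the oriented theory and then used in any manifold.
Its solutions can be classified completely, for arbitrary background fields, and all of them are sums of a bordism character.
Bordism invariance is thus a conclusion of the argument.

\subsection{Outline}

Section \ref{sec:prelim} collects the values of the Crane-Yetter invariant that are needed, and fixes the language of background fields and surgery.

Section \ref{sec:main} introduces the \emph{surgery relations} and classifies their solutions (Theorem \ref{thm:main}).

In Section \ref{sec:smooth}, the change of an unoriented Crane-Yetter invariant under a homeomorphism is calculated for all ribbon fusion categories (Theorem \ref{thm:sign}).

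Formula \eqref{eq:intro} is proved in Section \ref{sec:ssm} (Theorem \ref{thm:ssm}) and applied to exotic manifolds in Section \ref{sec:examples}.
Section \ref{sec:physics} gives the interpretation in terms of anomalies, and Section \ref{sec:outlook} summarises the cases and the limits of the method.

\section{Preliminaries}
\label{sec:prelim}

Manifolds are compact and smooth unless stated otherwise.
Cohomology has coefficients in $\Z_2$, and TQFTs take values in complex vector spaces.

\subsection{Super-modular categories}

The notation follows \cite{BB}.
A ribbon fusion category $\cC$ has simple objects $\Lambda_\cC$, Kirby colour $\Omega_\cC=\sum d(A)A$, twist $\theta$ and symmetric centre $\cC'$.
A square root $D$ of the global dimension $d(\Omega_\cC)$ is fixed.
The Crane-Yetter invariant of a closed oriented manifold is normalised as
\begin{equation}
Z_\cC(M)=D^{-\chi(M)}\,CY_\cC(M).
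\end{equation}
For connected $M$ this equals $D^{\chi(M)-2}\,\widehat{CY}_\cC(M)$, where $\widehat{CY}_\cC$ is the dichromatic invariant of a full inclusion of $\cC$ into a modular category \cite[Section 6.1]{BB}.
It is multiplicative under connected sum.

\begin{defn}
The category $\cC$ is \textbf{super-modular} if $\Lambda_{\cC'}=\{I,\psi\}$ with $d(\psi)=1$ and $\theta_\psi=-1$.
\end{defn}

\begin{lem}
\label{lem:values}
For every ribbon fusion category,
\[
Z_\cC(S^4)=Z_\cC(S^1\times S^3)=1,\quad
Z_\cC(S^2\times S^2)=d(\Omega_{\cC'}),\quad
Z_\cC(S^1\times S^1\times S^2)=|\Lambda_{\cC'}|.
\]
If $\cC$ is super-modular, the last two numbers are $2$, and $Z_\cC(\twist)=0$.
\end{lem}
\begin{proof}
The displayed values are calculated in \cite[Sections 6.1 and 6.2]{BB}.
It is also shown there that $Z_\cC(\CP^2)$ is a multiple of $\sum_A d(A)^2\theta_A$.
Tensoring with $\psi$ permutes the simple objects, preserves dimensions and negates twists, so this sum vanishes.
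Finally, $\twist\cong\CP^2\#\overline{\CP}{}^2$.
\end{proof}

A \textbf{minimal modular extension} of a super-modular category is a modular category $\cD\supset\cC$ of twice the global dimension.
Its central charge $c$ is defined modulo $8$ by
$\sum_{A\in\Lambda_\cD}d(A)^2\theta_A=\sqrt{d(\Omega_\cD)}\,e^{2\pi ic/8}$.
The next proof is the familiar argument with characteristic sublinks \cite{KM}.

\begin{lem}
\label{lem:K3}
If $\cC$ has a minimal modular extension of central charge $c$, then
\[ Z_\cC(K3)=2^{11}e^{-4\pi ic}. \]
\end{lem}
\begin{proof}
Write $\cD=\cD_0\oplus\cD_1$, where the double braiding with $\psi$ is $(-1)^j$ on $\cD_j$.
The category $\cD_0$ contains $\cC$ and has half the dimension of $\cD$, so it equals $\cC$.
Accordingly $\Omega_\cD=\Omega_0+\Omega_1$, with $\Omega_0=\Omega_\cC$ and $\psi\,\Omega_j=\Omega_j$.

The $K3$ surface has a Kirby diagram $L$ consisting of $22$ two-handles and no one-handles \cite[Section 8.3]{GS}.
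Its linking matrix $Q$ is even and unimodular, with signature $-16$.
Colour a sublink $J$ by $\Omega_1$ and the other components by $\Omega_0$.
Adding a $\psi$-coloured parallel to a component $K$ does not change the evaluation.
Unlinking and removing this parallel multiplies the evaluation by $(-1)^{Q(K,K)+Q(K,J)}$.
So the evaluation vanishes unless $Q(K,J)$ is even for all $K$, which forces $J=\emptyset$.
It follows that
\[ \langle L(\Omega_\cC)\rangle=\langle L(\Omega_\cD)\rangle=d(\Omega_\cD)^{11}e^{-16\cdot2\pi ic/8}, \]
where the second equality is the signature formula for a modular category \cite{CKY,BB}.
The claim follows from $Z_\cC(K3)=\langle L(\Omega_\cC)\rangle/d(\Omega_\cC)^{11}$.
\end{proof}

\subsection{Four-manifolds with background fields}

Let $X$ be a connected CW complex with finite $2$-skeleton, equipped with a real line bundle $\lambda$.
The main example is the classifying space of a compact Lie group, possibly finite, where $\lambda$ records which symmetries reverse time.

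\begin{defn}
An \textbf{$X$-manifold} is a manifold $M$ with a map $f\colon M\to X$ and an orientation of $TM\oplus f^*\lambda$.
These are considered up to diffeomorphism and homotopy of the structure.
A closed $X$-manifold is \textbf{reduced} if it is connected, and $f$ is bijective on $\pi_1$ and surjective on $\pi_2$.
\end{defn}

\begin{exam}
For a point, these are oriented manifolds.
For $X=\RP^\infty$ with the tautological bundle, the space of structures on any manifold is contractible, so these are unoriented manifolds.
\end{exam}

A base point of $X$ and an orientation of $\lambda$ at that point are fixed.
Every oriented manifold is then an $X$-manifold by means of the constant map.

The structure of an $X$-manifold is a lift of the stable tangent bundle to the homotopy fibre $\mathcal B$ of $w_1+w_1(\lambda)\colon BO\times X\to K(\Z_2,1)$.
For $\omega\in H^2(X)$, let $\mathcal B_\omega$ be the homotopy fibre of $w_2+\omega\colon\mathcal B\to K(\Z_2,2)$.

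\begin{defn}
An \textbf{$\omega$-spin structure} on an $X$-manifold is a homotopy class of further lifts to $\mathcal B_\omega$.
The set of these is $\Spin_\omega(M)$, and the four-dimensional bordism group is $\Omega_4^\omega$.
\end{defn}

The set $\Spin_\omega(M)$ is non-empty exactly if $w_2(M)=f^*\omega$, and is then a torsor over $H^1(M)$.
The finite group
\[ H=H^1(X) \]
acts on $\Omega_4^\omega$ by the automorphisms $h[M,s]=[M,s+f^*h]$.

\subsubsection{Surgery}

A \textbf{$j$-surgery} on a closed four-dimensional $X$-manifold $M$ attaches a $(j+1)$-handle to $M\times[0,1]$ and extends the $X$-structure over it.
The resulting bordism is the \textbf{trace}.
The data of a $1$-surgery are an embedded circle $\gamma$, a null-homotopy of $f|_\gamma$, and one of the two framings of $\gamma$.
A $0$-surgery lowers the Euler characteristic by $2$, and a $1$-surgery raises it by $2$.

\begin{lem}
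\label{lem:trace}
Let $V$ be the trace of a $0$- or $1$-surgery from $M$ to $M'$, and let $s\in\Spin_\omega(M)$.
\begin{enumerate}
\item The inclusion $M'\to V$ is $2$-connected, and $\Spin_\omega(V)\to\Spin_\omega(M')$ is bijective.
\item For a $0$-surgery, $s$ has two extensions to $V$ if both feet lie in one component, and one extension otherwise.
\item For a $1$-surgery with given circle and null-homotopy, $s$ extends for exactly one framing, and the extension is unique.
\end{enumerate}
\end{lem}
\begin{proof}
Seen from $M'$, the trace has a single handle of index $3$ or $4$, which gives the first statement.
The obstruction to extending $s$ lies in $H^2(V,M)$, and the extensions form a torsor over the kernel of $H^1(V)\to H^1(M)$.
This gives the second statement.
For a $1$-surgery the kernel is zero and $H^2(V,M)=\Z_2$.
Changing the framing changes the relative class $w_2$ and hence the obstruction.
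\end{proof}

\begin{lem}
\label{lem:reduce}
Let $M$ be a non-empty closed $X$-manifold.
After some $0$-surgeries, it contains finitely many disjoint circles with null-homotopies such that surgery on all of them gives a reduced manifold, for every choice of framings.
\end{lem}
\begin{proof}
Use $0$-surgeries to make $M$ connected and $f$ surjective on $\pi_1$.
Since $\pi=\pi_1(X)$ is finitely presented, the kernel is normally generated by finitely many circles.
Attach discs along them to obtain a finite complex $K\to X$ with fundamental group $\pi$.
The cokernel of $\pi_2(K)\to\pi_2(X)$ is $H_2(X,K;\Z\pi)$.
This module is finitely generated, because the relative chain complex is free, finitely generated up to degree $2$, and exact below degree $2$.
For each generator, add a small circle whose null-homotopy represents it.

For all framings, the trace is now $2$-connected over $X$.
The same holds for the surgered manifold by Lemma \ref{lem:trace}.
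\end{proof}

\subsubsection{Pin structures}
\label{sec:pin}

For unoriented manifolds, $\omega$ is either $0$ or $w_1^2$.
The corresponding structures are $\Pin^+$ and $\Pin^-$ structures.
The following facts are found in \cite{KT,Stolz}.
The group $\Omega_4^{\Pin^-}$ is zero, and the eta invariant is an isomorphism
\[ \eta\colon\Omega_4^{\Pin^+}\longrightarrow\Z_{16}. \]
It takes the values $\pm1$ on the two structures of $\RP^4$ and the value $8$ on $K3$.
In particular, the non-trivial element of $H=\Z_2$ acts by $-1$.

\section{The bosonisation theorem}
\label{sec:main}

\subsection{The surgery relations}

\begin{defn}
A complex-valued invariant $Z$ of closed four-dimensional $X$-manifolds satisfies the \textbf{surgery relations} if the following hold:
\begin{itemize}
\item[(S1)] $Z$ is multiplicative under disjoint union, $Z(S^4)=1$ and $Z(S^2\times S^2)=2$.
\item[(S2)] $Z$ is unchanged by $0$-surgeries.
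\item[(S3)] If $M_0$ and $M_1$ are obtained from $M$ by $1$-surgeries that differ only in the framing, then
\[ Z(M)=\tfrac12\bigl(Z(M_0)+Z(M_1)\bigr). \]
\end{itemize}
\end{defn}

Such an invariant is multiplicative under connected sum.
Applying (S3) to a circle in $S^4$ gives $Z(\twist)=0$.

A TQFT on $X$-manifolds is said to \textbf{extend} $Z_\cC$ if it takes the value $Z_\cC(M)$ on every closed oriented manifold $M$.

\begin{pro}
\label{pro:tqft}
If $\cC$ is super-modular, then every TQFT extending $Z_\cC$ satisfies the surgery relations.
\end{pro}
\begin{proof}
Relation (S1) holds by Lemma \ref{lem:values}.
Since $\dim Z(Y)=Z(S^1\times Y)$, the same lemma shows that $Z(S^3)$ and $Z(S^1\times S^2)$ have dimensions $1$ and $2$.
In any surgery, the map to $X$ can be made constant on the handle by a homotopy.
So it suffices to prove relations between the vectors of oriented pieces.

The ball has pairing $Z(S^4)=1$ with its mirror image.
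Therefore $S^3\times[0,1]$ and $D^4\sqcup D^4$ define the same endomorphism of the line $Z(S^3)$, which is (S2).

Let $u\in Z(S^1\times S^2)$ be the vector of $S^1\times D^3$, and let $v_0,v_1$ be the vectors of $D^2\times S^2$ for the two framings.
The pairings of $u,v_0,v_1$ with their mirror images are
\begin{equation}
Z_\cC\begin{pmatrix}
S^1\times S^3&S^4&S^4\\
S^4&S^2\times S^2&\twist\\
S^4&\twist&S^2\times S^2
\end{pmatrix}
=\begin{pmatrix}1&1&1\\1&2&0\\1&0&2\end{pmatrix}.
\label{eq:gram}
\end{equation}
Hence $v_0,v_1$ form a basis and $u=\frac12(v_0+v_1)$, which is (S3).
\end{proof}

\subsection{The classification}

\begin{thm}[Bosonisation]
\label{thm:main}
An invariant $Z$ satisfies the surgery relations if and only if there are a class $\omega\in H^2(X)$ and a homomorphism $\varphi\colon\Omega_4^\omega\to\Co^\times$ such that
\begin{equation}
Z(M)=2^{\chi(M)/2-b_0(M)}\sum_{s\in\Spin_\omega(M)}\varphi[M,s]
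\label{eq:main}
\end{equation}
for all closed $X$-manifolds.
The class $\omega$ is unique, and $\varphi$ is unique up to the action of $H$.
\end{thm}

\subsection{Proof of the classification}

Lemma \ref{lem:trace} shows directly that \eqref{eq:main} satisfies the relations.
For the converse, let $Z$ satisfy them and put $z(M)=2^{-\chi(M)/2}Z(M)$.
A $0$-surgery doubles $z$, and (S3) becomes
\begin{equation}
z(M)=z(M_0)+z(M_1).
\label{eq:additive}
\end{equation}
For a reduced manifold, $f^*$ is bijective on $H^1$ and injective on $H^2$.
So there is at most one $\omega$ with $w_2(M)=f^*\omega$.
If it exists, it is called the \textbf{type} of $M$, and then $|\Spin_\omega(M)|=|H|$.

\begin{lem}[Vanishing]
\label{lem:vanish}
If a reduced manifold $M$ has no type, then $z(M)=0$.
\end{lem}
\begin{proof}
Replace $f$ by an inclusion.
The pair $(X,M)$ is $2$-connected, so $H^3(X,M)$ is dual to $H_3(X,M)$, which is generated by the image of $\pi_3(X,M)$.
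By assumption, $w_2(M)$ has non-zero image in $H^3(X,M)$.
Hence there is a class $a\in\pi_2(M)$ with $f_*a=0$ and $w_2(a)=1$.

Let $\gamma$ bound a small disc $\Delta$, and let $\Delta'$ be the immersed disc obtained by tubing $\Delta$ to a sphere representing $a$.
Each disc determines a framing of $\gamma$ and a null-homotopy of $f|_\gamma$.
The null-homotopies agree because $f_*a=0$, and the framings differ because $w_2(a)=1$.
So surgery with the data of $\Delta'$ gives $M\#(\twist)$.

On the other hand, $\gamma$ can be shrunk across $\Delta'$ to a small circle.
A generic homotopy of a circle in a four-manifold is an isotopy, and this one carries the data of $\Delta'$ to those of a small disc.
The same surgery therefore gives $M\#(S^2\times S^2)$.
Multiplicativity now yields $2Z(M)=0$.
\end{proof}

The next lemma adapts Kreck's method for stable classification \cite{Kreck99}.

\begin{lem}[Bordism invariance]
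\label{lem:bordism}
If reduced manifolds $M$ and $N$ have bordant $\omega$-spin structures, then $z(M)=z(N)$.
\end{lem}
\begin{proof}
First consider a single $1$-surgery on a reduced manifold $P$ of type $\omega$, with traces $V_0,V_1$ and results $P_0,P_1$ for the two framings.
The circle is null-homotopic in $P$ since $f$ is injective on $\pi_1$.
Both traces retract to the same complex $P\cup D^2\simeq P\vee S^2$ over $X$, and both $P_j$ are reduced.

Suppose that $P_j$ has a type $\omega'$.
The restriction $H^2(V_j)\to H^2(P_j)$ is injective, so $w_2(V_j)=f^*\omega'$.
Restricting to $P$ gives $\omega'=\omega$.
But $w_2(V_0)$ and $w_2(V_1)$ take different values on the new sphere, so at most one $P_j$ has a type.
By \eqref{eq:additive} and Lemma \ref{lem:vanish}, a $1$-surgery on $P$ whose result has type $\omega$ leaves $z$ unchanged.

Now let $W$ be an $\omega$-spin bordism from $M$ to $N$.
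Surgeries in its interior make it connected and kill the kernel of $\pi_1(W)\to\pi_1(X)$.
As in Lemma \ref{lem:trace}, the framings can be chosen so that the structure extends.
Both $M\to W$ and $N\to W$ are then isomorphisms on $\pi_1$.
Handle trading \cite{Wall} gives a decomposition of the five-manifold $W$ relative to $M$ with handles of index $2$ and $3$ only.

The level between the $2$- and $3$-handles is obtained from either end by $1$-surgeries.
All intermediate levels have trivial normal bundle in $W$, so they satisfy $w_2=f^*\omega$.
The first part of the proof applies to each step.
\end{proof}

Every class in $\Omega_4^\omega$ has a reduced representative, by Lemmas \ref{lem:trace} and \ref{lem:reduce}.
A function $F_\omega\colon\Omega_4^\omega\to\Co$ can therefore be defined by
\begin{equation}
F_\omega[M,s]=\frac{2\,z(M)}{|H|}\qquad\text{for reduced $M$.}
\label{eq:F}
\end{equation}
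It is $H$-invariant since the right hand side does not involve $s$.

\begin{lem}
\label{lem:sum}
Every closed connected $X$-manifold satisfies
\[ 2\,z(M)=\sum_{\omega\in H^2(X)}\ \sum_{s\in\Spin_\omega(M)}F_\omega[M,s]. \]
\end{lem}
\begin{proof}
A $0$-surgery doubles both sides.
So $M$ may be assumed to contain the circles of Lemma \ref{lem:reduce}.
Let $M_\phi$ be the reduced manifold obtained with the framings $\phi$.
Repeated use of \eqref{eq:additive} gives $z(M)=\sum_\phi z(M_\phi)$.
By Lemma \ref{lem:trace}, there is a bijection
\[ \Spin_\omega(M)\cong\bigsqcup_\phi\Spin_\omega(M_\phi) \]
that preserves bordism classes.
It remains to check the formula for each $M_\phi$.
If $M_\phi$ has a type, this is \eqref{eq:F}.
Otherwise both sides are zero, by Lemma \ref{lem:vanish}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M$ and $N$ be reduced manifolds that have types.
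Then $z(M\#N)=2z(M)z(N)$.
A structure on $M\#N$ is a pair of structures on $M$ and $N$, and its bordism class is the sum of theirs.

If the types differ, $M\#N$ has no $\omega$-spin structure for any $\omega$, and Lemma \ref{lem:sum} gives $z(M)z(N)=0$.
So at most one of the functions $F_\omega$ is non-zero.
One of them is non-zero because $z(S^4)\ne0$.
Call it $F$.

If both manifolds have this type, Lemma \ref{lem:sum} and \eqref{eq:F} give
\[ \frac1{|H|^2}\sum_{h,h'\in H}F(ha+h'b)=F(a)F(b)\qquad\text{for all }a,b\in\Omega_4^\omega. \]
Thus the linear extension of $F$ restricts to a non-zero algebra homomorphism $\Co[\Omega_4^\omega]^H\to\Co$.
Since $H$ is finite, the commutative algebra $\Co[\Omega_4^\omega]$ is integral over its invariants.
The homomorphism therefore extends to it, giving a character $\varphi$ of $\Omega_4^\omega$ with
\[ F(a)=\frac1{|H|}\sum_{h\in H}\varphi(ha). \]
The group $H$ permutes $\Spin_\omega(M)$, so $F$ can be replaced by $\varphi$ in Lemma \ref{lem:sum}.
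This proves \eqref{eq:main} for connected manifolds, and both sides are multiplicative.

Finally, suppose $Z$ is given by \eqref{eq:main}.
Then \eqref{eq:F} vanishes for all classes other than $\omega$, and equals the average of $\varphi$ over $H$ for $\omega$.
Linear independence of characters shows that this average is non-zero and determines the orbit of $\varphi$.
\end{proof}

\subsection{Unoriented manifolds}

\begin{cor}
\label{cor:ten}
Exactly ten invariants of unoriented four-manifolds satisfy the surgery relations.
On connected manifolds they are
\begin{align*}
Z^-(M)&=2^{\chi(M)/2-1}\,|\Pin^-(M)|,\\
Z^+_k(M)&=2^{\chi(M)/2-1}\sum_{s\in\Pin^+(M)}e^{2\pi ik\,\eta(M,s)/16},\qquad k=0,\dots,8.
\end{align*}
Suppose that one of them agrees with $Z_\cC$ on oriented manifolds, where $\cC$ has a minimal modular extension of central charge $c$.
Then $4c$ is an integer.
It is odd if and only if the invariant is $Z_k^+$ with $k$ odd.
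\end{cor}
\begin{proof}
The list follows from Theorem \ref{thm:main} and Section \ref{sec:pin}.
The values on $K3$ are $2^{11}$ for $Z^-$ and $(-1)^k2^{11}$ for $Z^+_k$.
Compare these with Lemma \ref{lem:K3}.
\end{proof}

\section{Dependence on the smooth structure}
\label{sec:smooth}

In this section, $\cC$ is an arbitrary ribbon fusion category.
Let $h\colon M'\to M$ be a homeomorphism of closed connected smooth four-manifolds.
Its mapping cylinder $W$ is a topological five-manifold with smooth boundary.
The relative Kirby-Siebenmann class in $H^4(W,\partial W)\cong H^3(M)$ is the \textbf{Casson-Sullivan invariant} $\cs(h)$.
Define
\[ e(h)=\langle w_1(M)\cup\cs(h),[M]\rangle\in\{0,1\}. \]

Two manifolds are \textbf{stably diffeomorphic} if they become diffeomorphic after connected sums with copies of $S^2\times S^2$.
The role of $K3$ in the next statement is known from \cite{Kreck84,Gompf,KP}.
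A proof is included to identify its coefficient.

\begin{pro}
\label{pro:stable}
The manifold $M'$ is stably diffeomorphic to $M$ if $e(h)=0$, and to $M\#K3$ if $e(h)=1$.
\end{pro}
\begin{proof}
Take $X=B\pi$ for $\pi=\pi_1(M)$, with the line bundle of the orientation character.
If $M$ has a type $\omega$, let $E=\mathcal B_\omega$, and otherwise let $E=\mathcal B$.
In both cases there is a $2$-connected lift $M\to E$.
Let $E'$ be the space defined in the same way with $B\Top$ in place of $BO$.
The structure of $M$ extends to an $E'$-structure on $W$, which induces a $2$-connected lift $M'\to E$.
By \cite[Theorem 2]{Kreck99}, closed four-manifolds with $2$-connected lifts to $E$ are stably diffeomorphic if they are $E$-bordant.
So it suffices to show that $[M']-[M]=e(h)[K3]$ in $\Omega_4^E$.

Let $T$ be the cofibre of the map from the Thom spectrum of $E$ to that of $E'$.
Then $W$ defines an element of $\pi_5T$ whose boundary is $[M']-[M]$.
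The fibre of $E\to E'$ is $\Top/O$, whose only homotopy group below degree $7$ is $\pi_3=\Z_2$ \cite{KS}.
So up to degree $6$, the integral homology of $T$ consists of finite $2$-groups, and $H^*(E',E)$ is free over $H^*(E')$ on $\kappa$, $Sq^1\kappa$ and $Sq^2\kappa$.
Here $\kappa$ is the relative Kirby-Siebenmann class.

Let $U$ be the Thom class and let $a_i$ be a basis of $H^1(E')=H^1(\pi)$.
The classes $\kappa U$ and $a_i\kappa U$ define a map
\[ T\longrightarrow\Sigma^4H\Z_2\vee\bigvee\nolimits_i\Sigma^5H\Z_2. \]
It is bijective on cohomology up to degree $5$, since $Sq^1(\kappa U)=(Sq^1\kappa+w_1\kappa)U$.
It is injective in degree $6$, since $Sq^2(\kappa U)$ and $Sq^1(a_i\kappa U)$ have the leading terms $(Sq^2\kappa)U$ and $a_i(Sq^1\kappa)U$.
Hence $\pi_5T\cong H_1(\pi;\Z_2)$, and $W$ corresponds to the Poincar\'e dual of $\cs(h)$.

It remains to show that the boundary of a loop $g\in\pi$ is $w_1(g)[K3]$.
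By naturality, this can be checked for $X=S^1$ and $\omega=0$.
Recall that $\Omega_3^{\Spin}=0$, and that the generator $K3$ of $\Omega_4^{\Spin}=\Z$ is twice the generator $E_8$ of the topological spin bordism group $\Z$.
If $g$ preserves orientation, the smooth bordism group is $\Z$ and injects into the topological one, so the boundary is zero.
If $g$ reverses orientation, the Wang sequence shows that the smooth group is $\Z_2$, generated by $K3$, and that twice $E_8$ is topologically null-bordant.
So $K3$ is the boundary of the non-zero element of $\pi_5T=\Z_2$.
\end{proof}

\begin{thm}
\label{thm:sign}
Let $Z$ be an invariant of closed connected unoriented four-manifolds that is multiplicative under connected sum, with $Z(S^2\times S^2)\neq0$.
This includes every unoriented TQFT extending some $Z_\cC$.
Then $\varepsilon=Z(K3)/Z(S^2\times S^2)^{11}$ is $\pm1$, and for every homeomorphism $h\colon M'\to M$,
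\[ Z(M')=\varepsilon^{e(h)}Z(M). \]
\end{thm}
\begin{proof}
A TQFT extending $Z_\cC$ has $\dim Z(S^3)=1$, $Z(S^4)=1$ and $Z(S^2\times S^2)\ne0$ by Lemma \ref{lem:values}, so it satisfies the hypotheses.
The connected sum of $K3$ with its mirror image is stably diffeomorphic to $S^4$, which gives $\varepsilon^2=1$.
In Proposition \ref{pro:stable}, the Euler characteristic shows that $M'$ needs $11e(h)$ more copies of $S^2\times S^2$ than the other manifold.
Apply $Z$ and cancel the common factors.
\end{proof}

\section{The state sum model}
\label{sec:ssm}

\subsection{The definition}

Now let $\cC$ be the category of integer spins in $SU(2)_6$.
Its four simple objects have dimensions $1,1+\sqrt2,1+\sqrt2,1$ and twists $1,i,-i,-1$.
It is super-modular, and $SU(2)_6$ is a minimal modular extension with $c=9/4$.
Choose $D>0$.
Time reversal exchanges the two middle objects \cite{FCV}.

Let a closed four-manifold be triangulated with $N_j$ simplices of dimension $j$.
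Order the vertices and choose a local orientation at each of them.
Comparing these orientations along edges gives a $\Z_2$-valued cocycle $g$.
Comparing the vertex order of a $4$-simplex $\sigma$ with the orientation at its last vertex gives a sign $\epsilon_\sigma$.
The state sum of \cite{TKBB}, in the form of \cite[Section 3]{Hoehn}, is
\begin{equation}
B(M)=D^{2(N_0-N_1)-\chi(M)}\sum_{a,b}\ \prod_{t}d(a_t)\prod_\tau d(b_\tau)^{-1}\prod_\sigma W^{\epsilon_\sigma}_g(\sigma).
\label{eq:ssm}
\end{equation}
The sum runs over admissible labellings of the triangles $t$ and tetrahedra $\tau$ by simple objects.
The weight $W^+_g$ is a $15j$-symbol modified by time reversal.
Only the following properties are needed.
\begin{itemize}
\item The weight of a simplex and the admissibility of its labels depend only on the data on that simplex.
The weight $W^-_g$ is the complex conjugate of $W^+_g$.
\item For $g=0$, \eqref{eq:ssm} is the oriented Crane-Yetter state sum $Z_\cC$.
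\item The number $B(M)$ is independent of all choices \cite[Theorem 3.2]{Hoehn}.
\end{itemize}
H\"ohn's proof of the last property uses finitely many identities verified by computer in exact arithmetic.
None of his evaluations on $\RP^4$ or $K3$ is used in the proof below.

\subsection{Evaluation of the state sum}

The surgery relations are obtained from positivity, by the method of null vectors \cite{FKNSWW}.

\begin{lem}
\label{lem:ssm}
The invariant $B$ satisfies the surgery relations.
\end{lem}
\begin{proof}
Relation (S1) follows from \eqref{eq:ssm} and Lemma \ref{lem:values}.

Let $P_1,\dots,P_m$ be oriented four-manifolds with the same boundary $Y$, and let $R$ be any four-manifold with boundary $Y$.
Extend one triangulation of $Y$ over all of them, with $Y$ as a full subcomplex whose vertices come first in the order.
At the vertices of $P_j$, use the given orientation, so that $g=0$ there.

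For a fixed labelling of $Y$, sum the weights of $P_j$ over the remaining labels.
The positive factors in \eqref{eq:ssm} belonging to simplices of $Y$, including the powers of $D$, enter through their square roots.
This defines a vector $\Psi_j$ in the Hilbert space that has the labellings of $Y$ as an orthonormal basis; compare \cite[Section 4.1]{Hoehn}.
Splitting the sum along $Y$ gives
\[ B(R\cup_YP_j)=\ell_R(\Psi_j),\qquad\langle\Psi_i,\Psi_j\rangle=Z_\cC(\overline{P_i}\cup_YP_j), \]
where the linear functional $\ell_R$ does not depend on $j$.

For $P_1=D^4\sqcup D^4$ and $P_2=S^3\times[0,1]$, all four inner products are $1$.
So $\Psi_1=\Psi_2$, which is (S2).
For the three fillings of $S^1\times S^2$, the inner products are given by \eqref{eq:gram}, and
\[ \bigl\|\Psi_1-\tfrac12(\Psi_2+\Psi_3)\bigr\|^2=1-2+1=0. \]
This is (S3).
\end{proof}

\begin{thm}
\label{thm:ssm}
There is a number $k\in\{1,3,5,7\}$ such that \eqref{eq:intro} holds for every closed connected four-manifold.
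For every homeomorphism $h\colon M'\to M$,
\[ B(M')=(-1)^{\langle w_1\cup\,\cs(h),[M]\rangle}B(M). \]
\end{thm}
\begin{proof}
By Lemma \ref{lem:ssm}, $B$ is one of the invariants in Corollary \ref{cor:ten}.
Since $4c=9$, it is $Z_k^+$ with $k$ odd.
In particular $B(K3)=-2^{11}$, so $\varepsilon=-1$ in Theorem \ref{thm:sign}.
\end{proof}

\begin{rema}
The number $k$ is fixed by the single value $B(\RP^4)=\sqrt2\cos(\pi k/8)$.
The anomaly indicator of \cite{WL,TKBB} corresponds to $k=3$.
This value is not derived here, and nothing below depends on it.

For odd $k$, the number $x=B(\RP^4)$ satisfies $2(x^2-1)^2=1$.
H\"ohn finds the residue $99$ modulo $113$ for both $\RP^4$ and $K3$.
Indeed $2(99^2-1)^2\equiv1$ and $-2^{11}\equiv99$, which is an independent check of the theorem.
\end{rema}

\section{Examples}
\label{sec:examples}

\subsection{Exotic projective spaces}

Let $Q$ be one of the exotic projective spaces of Cappell and Shaneson \cite{CS}.
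It is homeomorphic to $\RP^4$ \cite{HKT}, and its two $\Pin^+$ structures have $\eta=\pm7$ \cite{Stolz}.
Therefore
\begin{equation}
B(Q)=\sqrt2\cos(7\pi k/8)=-B(\RP^4)\neq0.
\end{equation}
So a state sum with four labels separates two homeomorphic manifolds that have the rational homology of a point.

More generally, it sees the whole stable smooth structure for this fundamental group.

\begin{cor}
Homeomorphic closed four-manifolds with fundamental group $\Z_2$ are stably diffeomorphic if and only if they have the same value of $B$.
\end{cor}
\begin{proof}
Each stabilisation doubles $B$, which gives one direction.
For the other, orientable manifolds are covered by Proposition \ref{pro:stable}.
A non-orientable manifold with this group is reduced over $\RP^\infty$.
If it has no $\Pin^+$ structure, the bordism group in the proof of that proposition is $\Omega_4^{\Pin^-}$ or the unoriented bordism group, and $K3$ is zero in both.
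Otherwise
\begin{equation}
B(M)=2^{\chi(M)/2}\cos\bigl(\pi k\,\eta(M,s)/8\bigr).
\label{eq:cos}
\end{equation}
Since $k$ is odd, this determines $\eta$ up to sign.
The two manifolds are then $\Pin^+$ bordant for suitable structures, and Kreck's theorem applies.
\end{proof}

\subsection{Arbitrary fundamental groups}

The exotic pairs in the next statement are those of \cite{Kreck84}.

\begin{cor}
For every finitely presented group $\pi$ and every surjection $w\colon\pi\to\Z_2$, the state sum $B$ separates two homeomorphic closed four-manifolds with fundamental group $\pi$ and orientation character $w$.
\end{cor}
\begin{proof}
Thicken a presentation complex to a five-dimensional handlebody $N$ with $w_1=w$, choosing the framings so that $w_2=0$.
Let $M=\partial N$.
The inclusion is an isomorphism on $\pi_1$, so every $\Pin^+$ structure on $M$ bounds.
Hence $B(M)>0$, and
\[ B(M\#K3)=-2^{11}B(M),\qquad B\bigl(M\#^{11}(S^2\times S^2)\bigr)=2^{11}B(M). \]
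These manifolds are homeomorphic, since one of the two topological $E_8$ summands of $K3$ can be carried around an orientation-reversing loop.
\end{proof}

\subsection{Recovering the eta invariant}

Although \eqref{eq:intro} sums over all structures, it determines each individual eta invariant.
Given $(M,s)$, perform the surgeries of Lemma \ref{lem:reduce} with the framings selected by $s$.
By \eqref{eq:cos}, the state sum of the result gives $\cos(\pi k\eta/8)$.
Doing the same for $M\#\RP^4$ gives $\cos(\pi k(\eta+1)/8)$.
Since $\sin(\pi k/8)\neq0$, the two numbers determine $e^{\pi ik\eta/8}$, and hence $\eta\in\Z_{16}$.

\section{Relations to TQFTs and physical models}
\label{sec:physics}

A super-modular category describes the anyons of a system of fermions in two space dimensions.
For a symmetry group $G$ acting on the bosonic operators, take $X=BG$.
In Theorem \ref{thm:main}, the class $\omega$ is then interpreted as the extension of $G$ by fermion parity, and the character $\varphi$ as the anomaly.
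Formula \eqref{eq:main} says that the Crane-Yetter partition function arises from an invertible fermionic one by gauging fermion parity.
This is the statement expected in \cite{TKBB,DYY}, for closed manifolds without fermion lines.
It is a fermionic counterpart of the invertibility criterion of Schommer-Pries \cite{SP}, with a two-dimensional state space in place of a one-dimensional one.

For time reversal, $\omega$ distinguishes $T^2=1$ from $T^2=(-1)^F$, and $\pm k$ is the index of the topological superconductor in the bulk.
Corollary \ref{cor:ten} and Theorem \ref{thm:sign} show that the bulk is sensitive to the smooth structure precisely when this index is odd.

\section{Outlook}
\label{sec:outlook}

Table \ref{tab:overview} lists the unoriented Crane-Yetter theories of a super-modular category that has a minimal modular extension.

\begin{table}[!ht]
\centering
\begin{tabular}{lll}
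\toprule
Central charge & Possible invariants & Effect of a homeomorphism $h$\\
\midrule
$4c\notin\Z$ & none & \\
$4c$ even & $Z^-$, or $Z^+_k$ with $k$ even & none\\
$4c$ odd & $Z_k^+$ with $k$ odd & factor $(-1)^{e(h)}$\\
\bottomrule
\end{tabular}
\caption{Unoriented extensions of $Z_\cC$ for super-modular $\cC$.}
\label{tab:overview}
\end{table}

The results have two limits.
Firstly, Theorem \ref{thm:main} classifies extensions of the Crane-Yetter invariant but does not construct them.
For the other unitary state sums of \cite{TKBB}, the proof of Lemma \ref{lem:ssm} applies once independence of the triangulation is granted.

Secondly, the larger aim of detecting exotic \emph{orientable} manifolds by a state sum is not reached here.
By Theorem \ref{thm:sign}, no choice of ribbon fusion category or time reversal can give more than the sign $(-1)^{e(h)}$, and by Theorem \ref{thm:ssm} this sign is already attained with four simple objects.

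\begin{thebibliography}{99}
\small
\bibitem{BB} M. B\"arenz and J. Barrett, \emph{Dichromatic state sum models for four-manifolds from pivotal functors}, Commun. Math. Phys. 360 (2018), 663--714.
\bibitem{CS} S. Cappell and J. Shaneson, \emph{Some new four-manifolds}, Ann. of Math. 104 (1976), 61--72.
\bibitem{CKY} L. Crane, L. Kauffman and D. Yetter, \emph{State-sum invariants of 4-manifolds}, J. Knot Theory Ramifications 6 (1997), 177--234.
\bibitem{DYY} A. Debray, W. Ye and M. Yu, \emph{Bosonization and anomaly indicators of 2+1-D fermionic topological orders}, arXiv:2312.13341.
\bibitem{FCV} L. Fidkowski, X. Chen and A. Vishwanath, \emph{Non-abelian topological order on the surface of a 3D topological superconductor from an exactly solved model}, Phys. Rev. X 3 (2013), 041016.
\bibitem{FKNSWW} M. Freedman, A. Kitaev, C. Nayak, J. Slingerland, K. Walker and Z. Wang, \emph{Universal manifold pairings and positivity}, Geom. Topol. 9 (2005), 2303--2317.
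\bibitem{Gompf} R. Gompf, \emph{Stable diffeomorphism of compact 4-manifolds}, Topology Appl. 18 (1984), 115--120.
\bibitem{GS} R. Gompf and A. Stipsicz, \emph{4-manifolds and Kirby calculus}, American Mathematical Society, 1999.
\bibitem{HKT} I. Hambleton, M. Kreck and P. Teichner, \emph{Nonorientable 4-manifolds with fundamental group of order 2}, Trans. Amer. Math. Soc. 344 (1994), 649--665.
\bibitem{Hoehn} G. H\"ohn, \emph{Exotic smooth structure detected by a four-dimensional state sum}, arXiv:2612.00066.
\bibitem{KP} D. Kasprowski and M. Powell, \emph{Stably exotic 4-manifolds}, preprint, 2025.
\bibitem{KM} R. Kirby and P. Melvin, \emph{The 3-manifold invariants of Witten and Reshetikhin-Turaev for $sl(2,\Co)$}, Invent. Math. 105 (1991), 473--545.
\bibitem{KS} R. Kirby and L. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Princeton University Press, 1977.
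\bibitem{KT} R. Kirby and L. Taylor, \emph{Pin structures on low-dimensional manifolds}, in: Geometry of low-dimensional manifolds 2, Cambridge University Press, 1990, 177--242.
\bibitem{Kreck84} M. Kreck, \emph{Some closed 4-manifolds with exotic differentiable structure}, in: Algebraic topology, Aarhus 1982, Lecture Notes in Math. 1051, Springer, 1984, 246--262.
\bibitem{Kreck99} M. Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999), 707--754.
\bibitem{Reutter} D. Reutter, \emph{Semisimple four-dimensional topological field theories cannot detect exotic smooth structure}, J. Topol. 16 (2023), 542--566.
\bibitem{RSP} D. Reutter and C. Schommer-Pries, \emph{Semisimple field theories detect stable diffeomorphism}, arXiv:2206.10031.
\bibitem{SP} C. Schommer-Pries, \emph{Tori detect invertibility of topological field theories}, Geom. Topol. 22 (2018), 2713--2756.
\bibitem{Stolz} S. Stolz, \emph{Exotic structures on 4-manifolds detected by spectral invariants}, Invent. Math. 94 (1988), 147--162.
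\bibitem{TKBB} S. Tata, R. Kobayashi, D. Bulmash and M. Barkeshli, \emph{Anomalies in (2+1)D fermionic topological phases and (3+1)D path integral state sums for fermionic SPTs}, Commun. Math. Phys. 397 (2023), 199--336.
\bibitem{Wall} C. T. C. Wall, \emph{Geometrical connectivity I}, J. London Math. Soc. 3 (1971), 597--604.
\bibitem{WL} C. Wang and M. Levin, \emph{Anomaly indicators for time-reversal symmetric topological orders}, Phys. Rev. Lett. 119 (2017), 136801.
\end{thebibliography}

\end{document}
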